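\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title{On Galois descent for Brauer groups in characteristic $p$}
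\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective geometrically integral variety over a field $k$. In characteristic $0$, Colliot-Th\'el\`ene and Skorobogatov proved that $\Br(X)\to\Br(X_{k^s})^{G_k}$ has finite cokernel. In characteristic $p$, Yuan proved that the cokernel has finite exponent. We compute it up to finite groups over every field $l$ containing a suitable finite extension of $k$: it is $H^1(l,N)$ for an explicit finite $p$-group $N$. In particular, the finiteness theorem fails in every positive characteristic. Over a global function field, we give a necessary and sufficient condition for it to hold over all finite extensions.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety of dimension $d\geq 1$ over a field $k$, and let $\Br(X)=H^2(X,\GG_m)$. The failure of Galois descent for Brauer classes is measured by
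$$C(X):=\coker\big(\Br(X)\lra\Br(X_{k^s})^{G_k}\big).$$
The basic result on this group is the following.

\begin{thm}[Colliot-Th\'el\`ene--Skorobogatov \cite{CTS}, Yuan \cite{Yua}]\label{known}
The group $C(X)$ has finite exponent. If $k$ has characteristic $0$, it is finite.
\end{thm}

In characteristic $p>0$, it follows that the prime-to-$p$ part of $C(X)$ is finite. But $\Br(X_{k^s})[p]$ can be infinite, so the $p$-primary part is left undecided. Is $C(X)$ still finite, and if not, how large is it?

To state the answer, put
$$H^{2d-2}(X_{\kb},\ZZ_p(d-1)):=\varprojlim_n H^{d-1}_{\mathrm{et}}(X_{\kb},W_n\Omega^{d-1}_{\log}),$$
and let $N(X)$ be the Pontryagin dual of the cokernel of the map given by cup product
$$H^{2d-2}(X_{\kb},\ZZ_p(d-1))\lra\Hom(\NS(X_{\kb}),\ZZ_p).$$
It is a finite abelian $p$-group. Its analogue at a prime $\ell\neq p$ vanishes by Poincar\'e duality.

\begin{thm}\label{main}
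Let $k$ be any field of characteristic $p>0$. There is a finite extension $l_0/k$ such that, for every field $l\supseteq l_0$, the group $C(X_l)$ is isomorphic up to finite groups to
$$H^1(l,N(X))=\Hom_{\mathrm{cont}}(G_l,N(X)).$$
In particular, if $l\supseteq l_0$ is infinite and finitely generated, then $C(X_l)$ is finite if and only if $N(X)=0$.
\end{thm}

\begin{cor}\label{surfaces}
If $X$ is a surface whose geometric Picard number equals $b_2$, then $N(X)$ is isomorphic to the $p$-primary part of the discriminant group of $\NS(X_{\kb})/\mathrm{tors}$. If $X$ is a supersingular K3 surface of Artin invariant $\sigma$, then for $l\supseteq l_0$ the group $C(X_l)$ is isomorphic up to finite groups to
$$\big(l/\{x^p-x: x\in l\}\big)^{2\sigma}.$$
The same holds with $\sigma=1$ for the square of a supersingular elliptic curve. Thus, for every $p$, there is an abelian surface $X$ over some field $\FF_{p^r}(t)$ with $C(X)$ infinite.
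\end{cor}

D'Addezio \cite{DAd} showed that the image of $\Br(X)$ in $\Br(X_{k^s})$ can be infinite for the square of a supersingular elliptic curve. The corollary shows that its index in the Galois invariants can be infinite as well. Both facts come from the unipotent part of the Brauer group, whose role in the Brauer--Manin obstruction was studied by Lazda and Skorobogatov \cite{LS}.

Skorobogatov and Zarhin \cite{SZ} asked about the finiteness of $\Br(X_{k^s})^{G_k}$ and of the image of $\Br(X)$ in it. In characteristic $0$, Theorem \ref{known} shows that the two questions are equivalent. Over large enough fields, this consequence survives in characteristic $p$.

\begin{cor}\label{SZcor}
For every field $l\supseteq l_0$, the group $\Br(X_{l^s})^{G_l}$ is finite if and only if the image of $\Br(X_l)$ in it is finite.
\end{cor}

Before passing to $l_0$, there is a second source of infinite cokernels, which disappears after an inseparable extension. Let $\Lb=\NS(X_{\kb})/\mathrm{tors}$, and let $\Lambda\subseteq\Lb$ be the image of $\Pic(X_{k^s})$. Over global fields these are the only two sources.

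\begin{thm}\label{global}
Let $k$ be a global function field of characteristic $p$. The following are equivalent.
\begin{enumerate}
\item[(a)] $C(X_l)$ is finite for every finite extension $l/k$.
\item[(b)] $N(X)=0$ and $\Lambda=\Lb$.
\item[(c)] The map $H^{2d-2}(X_{\kb},\ZZ_p(d-1))\to\Hom(\Lambda,\ZZ_p)$ is surjective.
\end{enumerate}
\end{thm}

\begin{rem}
Example \ref{GS} shows that $\Lambda\neq\Lb$ occurs over every global function field. For fields of transcendence degree at least $2$, we only treat extensions of $l_0$, and we do not claim an analogue of Theorem \ref{global}.
\end{rem}

\subsection*{Outline of Proofs}

The groups $H^2(X_{\kb},\mu_{p^\infty})$ and $\Br(X_{\kb})[p^\infty]$ have identity components $V$ and $U$, which are unipotent algebraic groups. The Kummer sequence gives an \'etale isogeny $\varphi:V\to U$, and flat duality identifies its kernel with $N(X)$. For supersingular K3 surfaces this picture is due to Artin \cite{Art}. We show that, up to finite groups, $U(l)$ is covered by Galois invariant Brauer classes, and that the classes which descend to $l$ account for exactly $\varphi V(l)$. To construct these classes, we generate $U$ and $V$ by affine lines. Over the function field of a line, the obstructions in the flat Leray spectral sequence vanish by Tsen's theorem. The remaining part of the Brauer group is controlled by Theorem \ref{known}, and we are left with $U(l)/\varphi V(l)=H^1(l,N(X))$.

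\subsection*{Notations}

\subsubsection*{Fields}
From now on, all fields have characteristic $p>0$. For a field $F$, we write $F^s\subseteq\bar F$ for a separable and an algebraic closure, and $G_F=\Gal(F^s/F)=\mathrm{Aut}(\bar F/F)$. We use that $G_F$ has $p$-cohomological dimension at most $1$ \cite[II.2.2]{Ser2}.

\subsubsection*{Cohomology}
Unless indicated otherwise, cohomology of schemes and higher direct images are taken in the fppf topology. All group schemes are commutative.

\subsubsection*{Abelian groups}
Put $D=\QQ_p/\ZZ_p$. A $p$-primary torsion group $M$ is \emph{of cofinite type} if $M[p]$ is finite. This property passes to subgroups, quotients and extensions, and such a group is finite if it has finite exponent. We write $M\approx M'$ if $M$ and $M'$ are \emph{isomorphic up to finite groups}, that is, in the quotient of the category of abelian groups by the subcategory of finite groups.

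\section{Preliminaries}

Let $f:X\to\Spec k$ be the structure map and $P=R^1f_*\GG_m$ the Picard scheme. Then $A=(P^0)_{\red}$ is an abelian variety \cite[no.~236, Cor.~3.2]{FGA}. The quotient $T=P^0/A$ is infinitesimal, $Q=P^\tau/A$ is finite, and $P/P^\tau$ is the \'etale group scheme attached to $\Lb$. A $p$-power of any line bundle on $X_{\kb}$ descends to $X_{k^s}$, so $\Lb/\Lambda$ is a finite $p$-group. Put
$$H_n=R^2f_*\mu_{p^n},\qquad B_n=(R^2f_*\GG_m)[p^n],\qquad H=\varinjlim H_n,\qquad B=\varinjlim B_n.$$
For an algebraically closed field $\Omega\supseteq k$, we have $H(\Omega)=H^2(X_\Omega,\mu_{p^\infty})$ and $B(\Omega)=\Br(X_\Omega)[p^\infty]$. We use three known results.
\begin{enumerate}
\item[(F1)] $H_n$ is an affine group scheme of finite type over $k$ (Artin; Bragg--Olsson \cite{BO}).
\item[(F2)] For some $m\geq1$, the group $p^mB(\kb)$ is of cofinite type (Illusie \cite[II.5]{Ill}; see \cite[Lem.~2.6]{LQ}).
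\item[(F3)] The groups $H_n(\kb)=H^1_{\mathrm{et}}(X_{\kb},W_n\Omega^1_{\log})$ and $E_n=H^{d-1}_{\mathrm{et}}(X_{\kb},W_n\Omega^{d-1}_{\log})$ are the points of perfect algebraic groups. The cup product to $\ZZ/p^n$ kills their identity components and induces a perfect pairing of their component groups (Milne \cite[Thm.~1.11]{Mil}).
\end{enumerate}

The Kummer sequence gives $0\to P/p^n\to H_n\to B_n\to0$. Here $P/p^n$ is an extension of $\Lb/p^n$ by $Q/p^n$, and the transition maps on it are induced by multiplication by $p$. The groups $Q/p^n$ therefore die in the limit, and we get
\begin{equation}\label{HB}
0\lra\Lb\otimes D\lra H\lra B\lra0.
\end{equation}
The image of $H_n$ in $H$ is $H_n'=H_n/(Q/p^n)$. By (F1), $H'_n$ and $B_n$ are affine group schemes of finite type, and $H'_n\to B_n$ is finite \'etale with kernel $\Lb/p^n$. With $m$ as in (F2), put
$$U=(B_{m,\kb})^0_{\red},\qquad V=(H'_{m,\kb})^0_{\red}.$$
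These smooth connected affine groups are killed by $p^m$, so they are unipotent. The induced map $\varphi:V\to U$ is an \'etale isogeny.

\begin{prop}\label{isogeny}
For every algebraically closed field $\Omega\supseteq\kb$, the group $B(\Omega)/U(\Omega)$ is of cofinite type. The kernel of $\varphi$ is the annihilator of $H^{2d-2}(X_{\kb},\ZZ_p(d-1))$ in $\Lb\otimes D$. In other words, $\ker\varphi=N(X)$.
\end{prop}

\begin{proof}
Let $n\geq m$. By (F2), $p^mB_n(\kb)$ is finite. So $p^m$ kills $(B_{n,\kb})^0_{\red}$, which is therefore equal to $U$. Comparing dimensions, we also get $(H'_{n,\kb})^0_{\red}=V$. Hence $B(\Omega)/U(\Omega)=\varinjlim\pi_0(B_{n,\kb})$ does not depend on $\Omega$. For $\Omega=\kb$ it is an extension of $p^mB(\kb)$ by the finite group $\pi_0(B_{m,\kb})$. This proves the first claim.

Let $E=\varprojlim E_n$. The pairing $\Pic(X_{\kb})\times E\to\ZZ_p$ kills divisible and torsion elements, so it factors through $\Lb\times E$. Let $x=L\otimes p^{-a}\in\Lb\otimes D$ for a line bundle $L$. Since $H(\kb)/V(\kb)=\varinjlim\pi_0(H_{n,\kb})$, we have $x\in\ker\varphi$ if and only if $p^{n-a}c_1(L)$ vanishes in $\pi_0(H_{n,\kb})$ for large $n$. By (F3), this means that $\langle L,y\rangle\equiv0\bmod p^a$ for all $y\in E_n$. The system $(E_n)$ is Mittag-Leffler, because descending chains of closed subgroups stabilize. So for large $n$, the groups $E_n$ and $E$ have the same image in $E_a$, and the condition becomes $\langle x,E\rangle=0$.
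\end{proof}

The exact sequence in the next lemma is that of Li and Qin \cite[Lem.~2.2, Cor.~2.3]{LQ}. We recall its proof.

\begin{lem}\label{leray}
Let $F\supseteq k$ be a field.
\begin{enumerate}
\item[(1)] If $J$ is a finite group scheme over $F$, then $H^j(F^s,J)=0$ for $j\geq2$. If $J$ is infinitesimal, then $H^i(G_F,H^1(F^s,J))\cong H^{i+1}(F,J)$ for $i\geq0$.
\item[(2)] If $P(F)\to\NS(X_{\bar F})$ is surjective, there is an exact sequence of $G_F$-modules
$$0\lra H^1(F^s,T)\lra\Br(X_{F^s})[p^\infty]\stackrel{\rho}{\lra}B(F^s)\lra0.$$
\end{enumerate}
\end{lem}

\begin{proof}
Smooth group schemes have no higher cohomology over $F^s$, and $J$ is the kernel of a surjection of smooth groups. This gives the vanishing in (1). If $J$ is infinitesimal, then also $J(F^s)=0$, so the Hochschild--Serre spectral sequence has a single row.

For (2), the Leray spectral sequence gives
$$0\to H^1(F^s,P)\to\Br(X_{F^s})\to(R^2f_*\GG_m)(F^s)\to H^2(F^s,P).$$
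The groups $A$ and $P/P^0$ are smooth. So the last term vanishes by (1), and the hypothesis gives $H^1(F^s,P)\cong H^1(F^s,P^0)\cong H^1(F^s,T)$. Since $\Br(X_{F^s})$ is torsion, we may take $p$-primary parts.
\end{proof}

\begin{lem}\label{tsen}
Let $F=\kb(s)$, and let $J$ be a finite group scheme of $p$-power order over $\kb$. Then $H^i(F,J)=0$ for $i\geq2$.
\end{lem}

\begin{proof}
We may assume that $J$ is $\mu_p$, $\alpha_p$ or $\ZZ/p$. Each is the kernel of a surjective endomorphism of $\GG_m$ or $\GG_a$. These two groups have no higher cohomology over $F$, by Tsen's theorem in the case of $\GG_m$.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}

Choose a finite extension $l_0\subseteq\kb$ of $k$ with the following properties:
\begin{itemize}
\item $X(l_0)\neq\varnothing$, and $P(l_0)\to\NS(X_{\kb})$ is surjective;
\item $U$ and $V$ descend to split unipotent subgroups of $B_{m,l_0}$ and $H'_{m,l_0}$.
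\end{itemize}
For $l\supseteq l_0$, the group $G_l$ acts trivially on $\Lb$, and hence on $N:=N(X)$. Put
$$R_l=\Br(X_{l^s})^{G_l}[p^\infty],\qquad I_l=\mathrm{im}\big(\Br(X_l)[p^\infty]\to R_l\big).$$
Lemma \ref{leray} gives a map $\rho:R_l\to B(l)$. We assume the following proposition, whose proof occupies the next section.

\begin{prop}\label{key}
After replacing $l_0$ by a finite extension, the following hold for every field $l\supseteq l_0$.
\begin{enumerate}
\item[(1)] The kernel of $\rho:R_l\to B(l)$ is contained in $I_l$.
\item[(2)] $\rho(I_l)$ contains a subgroup of finite index of $\varphi V(l)$.
\item[(3)] $\rho(R_l)$ contains a subgroup of finite index of $U(l)$.
\end{enumerate}
\end{prop}

\subsubsection*{Proof of Theorem \ref{main}}
\begin{proof}
For $n$ prime to $p$, the group $\Br(X_{l^s})[n]$ is finite. So the prime-to-$p$ part of $C(X_l)$ is finite by Theorem \ref{known}. By Proposition \ref{key}(1),
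$$C(X_l)\approx R_l/I_l\cong\rho(R_l)/\rho(I_l).$$
Put $R'=\rho(R_l)\cap U(l)$ and $I'=\rho(I_l)\cap U(l)$. Then $R'/I'$ embeds in $\rho(R_l)/\rho(I_l)$. The cokernel is a subquotient of $B(\bar l)/U(\bar l)$, so it is of cofinite type by Proposition \ref{isogeny}. It has finite exponent by Theorem \ref{known}, so it is finite. Thus $C(X_l)\approx R'/I'$.

Since $V$ is split, $H^1(l,V)=0$. The boundary map of $\varphi$ therefore gives
$$U(l)/\varphi V(l)\cong H^1(l,N).$$
The map $H^1(l,N)\to H^1(l,\Lb\otimes D)$ is injective because $G_l$ acts trivially. Hence an element of $U(l)$ lifts to $H(l)$ in \eqref{HB} if and only if it lies in $\varphi V(l)$. Every class in $\Br(X_l)[p^\infty]$ lifts to $H^2(X_l,\mu_{p^\infty})$, so $I'\subseteq\varphi V(l)$. By Proposition \ref{key}(2) and (3), the inclusions $I'\subseteq\varphi V(l)$ and $R'\subseteq U(l)$ have finite index. So $R'/I'\approx H^1(l,N)$.

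If $l$ is infinite and finitely generated, it has a discrete valuation, with uniformizer $\pi$. The elements $\pi^{-i}$ with $i>0$ and $p\nmid i$ are linearly independent in $H^1(l,\ZZ/p)=l/\{x^p-x\}$. This gives the last claim.
\end{proof}

\subsubsection*{Proof of Corollary \ref{surfaces}}
\begin{proof}
By \cite[II.5]{Ill}, there is an exact sequence
$$0\lra\NS(X_{\kb})\otimes\ZZ_p\lra H^2(X_{\kb},\ZZ_p(1))\lra T_p\Br(X_{\kb})\lra0,$$
whose middle term has rank at most $b_2$ and whose last term is free. If the Picard number is $b_2$, the last term vanishes. Then $N(X)$ is dual to the cokernel of $\Lb\otimes\ZZ_p\to\Hom(\Lb,\ZZ_p)$, which proves the first claim.

For a supersingular K3 surface, the discriminant group is $(\ZZ/p)^{2\sigma}$ \cite{Art}. For the square of a supersingular elliptic curve, $\Lb$ is the sum of a hyperbolic plane and a maximal order in the quaternion algebra ramified at $p$ and $\infty$, with the negative of its norm form. Its discriminant group is $(\ZZ/p)^2$. Now apply Theorem \ref{main}. For the last claim, take $k$ finite and $l=l_0(t)$.
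\end{proof}

\subsubsection*{Proof of Corollary \ref{SZcor}}
\begin{proof}
If $H^1(l,N)$ is finite, then so is $C(X_l)$, and the claim follows. Otherwise $N\neq0$ and $l$ is infinite. Then $V$ is a nonzero split unipotent group, so $\varphi V(l)$ is infinite. By Proposition \ref{key}(2), both groups in the statement are infinite.
\end{proof}

\section{Proof of Proposition \ref{key}}

\subsection{Classes coming from the Picard scheme}

Let $T'$ be the kernel of the $r$-th relative Frobenius of $P^0$, where $r$ is at least the height of $T$. Frobenius is surjective on $A$, so $T'\to T$ is surjective. Over $\kb$, each of $T'$ and $T$ is canonically the product of a diagonalizable group and a unipotent group. Enlarge $l_0$ so that this holds over $l_0$.

We claim that $H^1(l,T')\to H^1(l,T)$ is surjective for $l\supseteq l_0$. On the unipotent parts, the kernel of $T'\to T$ is an iterated extension of copies of $\alpha_p$, and $H^2(l,\alpha_p)=0$. A finite diagonalizable group with character group $M$ has $H^1=\mathrm{Ext}^1_\ZZ(M,l^\times)$, and this functor turns injections into surjections. The claim follows.

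By Lemma \ref{leray}, the kernel of $\rho$ on $R_l$ is $H^1(l^s,T)^{G_l}=H^1(l,T)$. By the claim, each of its elements is the restriction of a class in $H^1(l,P)$. Since $X(l)\neq\varnothing$, the Leray differential $H^1(l,P)\to H^3(l,\GG_m)$ vanishes, so that class comes from $\Br(X_l)$. Taking the $p$-primary component proves (1).

\subsection{Lines in $V$}

Let $W$ be a commutative split unipotent group over $l_0$, with a composition series $(W_i)$ whose quotients are $\GG_a$. Each map $W_i\to W_i/W_{i-1}=\GG_a$ is a torsor under a split unipotent group over an affine scheme, so it has a section $\gamma_i:\bA^1\to W$. The sets $\gamma_i(l)$ generate $W(l)$ for every $l\supseteq l_0$.

The group $W(l)$ is torsion. Hence, if $S_i\subseteq\bA^1_{l_0}$ are dense open subsets, the sets $\gamma_i(S_i(l))$ generate a subgroup of finite index. So for (2) it suffices to prove the following, for a single morphism $\gamma:\bA^1\to V$:
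\begin{quote}
After a finite extension of $l_0$, there is a dense open $S\subseteq\bA^1_{l_0}$ with $\varphi\gamma(S(l))\subseteq\rho(I_l)$ for all $l\supseteq l_0$.
\end{quote}

Let $F=\kb(s)$ be the function field of $\bA^1_{\kb}$, and regard $\gamma$ as an element of $H(F)$. We have $f_*\mu_{p^\infty}=\mu_{p^\infty}$ and $R^1f_*\mu_{p^\infty}=P[p^\infty]$. By Lemma \ref{tsen},
$$H^2(F,P[p^\infty])=0\quad\text{and}\quad H^3(F,\mu_{p^\infty})=0.$$
So the edge map $H^2(X_F,\mu_{p^\infty})\to H(F)$ is surjective. We obtain a class $\alpha\in\Br(X_F)[p^n]$, for some $n\geq m$, whose image in $B_n(F)$ is $\varphi\gamma$.

After a finite extension of $l_0$, the class $\alpha$ spreads out to $\Br(X\times_kS)[p^n]$ for a dense open $S\subseteq\bA^1_{l_0}$. The morphism $S\to B_n$ that it defines agrees with $\varphi\gamma$ at the generic point, and hence everywhere. Specializing $\alpha$ at the points of $S(l)$ proves (2).

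\subsection{Lines in $U$}

In the same way, for (3) it suffices to treat one morphism $\gamma:\bA^1\to U$ on a dense open subset. Regard $\gamma$ as an element of $B(F)$. By Lemmas \ref{leray}(1) and \ref{tsen},
$$H^1(G_F,H^1(F^s,T))=H^2(F,T)=0.$$
So by Lemma \ref{leray}(2), $\gamma$ lifts to a class $\alpha\in\Br(X_{F^s})^{G_F}[p^n]$ for some $n\geq m$. For a large enough finite Galois extension $F'/F$, with group $\Gamma$, this class comes from a $\Gamma$-invariant element of $\Br(X_{F'})[p^n]$.

After a finite extension of $l_0$, we can spread out these data. We get a dense open $S\subseteq\bA^1_{l_0}$, a $\Gamma$-torsor $S'\to S$, and a $\Gamma$-invariant class $\alpha\in\Br(X\times_kS')[p^n]$ which induces the composite morphism $S'\to S\stackrel{\gamma}{\to}B_n$.

Let $l\supseteq l_0$ and $s\in S(l)$, and choose $s'\in S'(l^s)$ above $s$. Every $G_l$-conjugate of $s'$ is a $\Gamma$-translate of $s'$. Hence the specialization $\alpha(s')\in\Br(X_{l^s})$ is $G_l$-invariant, and $\rho(\alpha(s'))=\gamma(s)$. This proves (3) and finishes the proof of Proposition \ref{key}.\qed

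\section{Global function fields}

In this section we prove Theorem \ref{global}. Write $G=G_k$ and $M=H^2(X_{k^s},\mu_{p^\infty})$. The Kummer sequence
$$0\lra\Pic(X_{k^s})\otimes D\lra M\lra\Br(X_{k^s})[p^\infty]\lra0$$
gives a boundary map $\partial$ on $\Br(X_{k^s})^G[p^\infty]$. Let
$$\partial':\Br(X_{k^s})^G[p^\infty]\stackrel{\partial}{\lra}H^1(G,\Pic(X_{k^s})\otimes D)\lra H^1(G,\Lambda\otimes D)$$
be the composite. It is the boundary map of the pushout sequence
\begin{equation}\label{push}
0\lra\Lambda\otimes D\lra M'\lra\Br(X_{k^s})[p^\infty]\lra0.
\end{equation}

\begin{lem}\label{boundary}
If $k$ is a global function field, then $\partial'$ induces an isomorphism
$$C(X)[p^\infty]\cong\ker\big(H^1(G,\Lambda\otimes D)\to H^1(G,M')\big).$$
\end{lem}

\begin{proof}
Since $\mathrm{cd}_p\,G\leq1$, the Hochschild--Serre spectral sequence shows that $H^2(X,\mu_{p^\infty})\to M^G$ is surjective. The map $H^2(X,\mu_{p^\infty})\to\Br(X)[p^\infty]$ is also surjective. So $\ker\partial$ is the image of $\Br(X)[p^\infty]$.

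It remains to show that $\ker\partial=\ker\partial'$. The kernel of $\Pic(X_{k^s})\otimes D\to\Lambda\otimes D$ is a quotient of $A(k^s)\otimes D$, and $H^1(G,-)$ is right exact on $p$-primary torsion modules. So it suffices to prove $H^1(G,A(k^s)\otimes D)=0$. Put $A'=A(k^s)/\mathrm{tors}$. The sequence
$$0\lra A'\lra A'[1/p]\lra A(k^s)\otimes D\lra0$$
embeds this cohomology group in $H^2(G,A')[p^\infty]$, which is a quotient of $H^2(k,A)[p^\infty]$. By Gonz\'alez-Avil\'es and Tan \cite[\S3]{GT}, the group $H^2(k,A)[p^\infty]$ vanishes for every abelian variety over a global function field.
\end{proof}

\begin{prop}\label{finite}
Let $k$ be a global function field. If $N(X)=0$ and $\Lambda=\Lb$, then $C(X)$ is finite.
\end{prop}

\begin{proof}
The sequence \eqref{push} maps to the sequence of $\kb$-points of \eqref{HB}, by the identity on $\Lambda\otimes D$. So $\partial'$ factors through the boundary map
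$$B(\kb)^G\lra H^1(G,\Lb\otimes D).$$
The subgroups $V(\kb)\subseteq H(\kb)$ and $U(\kb)\subseteq B(\kb)$ are $G$-stable, and $V(\kb)\to U(\kb)$ is bijective by Proposition \ref{isogeny}. Hence this boundary map kills $U(\kb)^G$. By Lemma \ref{boundary}, $C(X)[p^\infty]$ is a subquotient of $B(\kb)/U(\kb)$, so it is of cofinite type. Theorem \ref{known} now shows that $C(X)$ is finite.
\end{proof}

\begin{prop}\label{infinite}
Let $k$ be a global function field. If $\Lambda\neq\Lb$, then $C(X_l)$ is infinite for some finite separable extension $l/k$.
\end{prop}

\begin{proof}
Choose an element $e$ of order $p$ in the kernel of $\Lambda\otimes D\to\Lb\otimes D$, and lift it to $\tilde e\in\Pic(X_{k^s})\otimes D\subseteq M$. Then $\tilde e$ maps to $0$ in $H(k^s)$. By the Leray spectral sequence, the kernel of $M\to H(k^s)$ is $H^1(k^s,P[p^\infty])$. So $\tilde e$ comes from $H^1(k^s,P[p^n])$ for some $n\geq1$. Since \'etale groups have no $H^1$ over $k^s$, it even comes from a class $y\in H^1(k^s,J)$, where $J=P[p^n]^0$. Thus there is a $G$-equivariant map $H^1(k^s,J)\to M'$ sending $y$ to $e$.

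Replace $k$ by a finite separable extension such that:
\begin{itemize}
\item $y$ comes from $H^1(k,J)$;
\item $G$ acts trivially on $\Lambda$;
\item $J$ has a composition series with quotients $\mu_p$ and $\alpha_p$.
\end{itemize}
Choose a ring $\mathcal O$ of $S$-integers of $k$, with $S$ finite and nonempty, such that $J$ extends to a finite flat group scheme $\mathcal J$ over $\mathcal O$, and such that the composition series and the class $y$ extend as well.

We have $H^2(\mathcal O,\alpha_p)=0$. The group $H^2(\mathcal O,\mu_p)$ is finite, because $\Pic(\mathcal O)$ and $\Br(\mathcal O)[p]$ are finite. Hence $H^2(\mathcal O,\mathcal J)$ is finite, and the subgroup
$$\Xi=\{\chi\in H^1(\mathcal O,\ZZ/p^n):\chi\cup y=0\}$$
has finite index in $H^1(\mathcal O,\ZZ/p^n)$.

Regard $\chi\in\Xi$ as a character of $G$. Under the isomorphism of Lemma \ref{leray}(1), the class $\chi\cdot y\in H^1(G,H^1(k^s,J))$ corresponds to $\pm\chi\cup y$, so it vanishes. Therefore
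$$\chi\cdot e\in H^1(G,\Lambda\otimes D)=\Hom_{\mathrm{cont}}(G,\Lambda\otimes D)$$
maps to $0$ in $H^1(G,M')$. By Lemma \ref{boundary}, it is an element of $C(X)$, and it determines $\chi\bmod p$.

The reduction map $H^1(\mathcal O,\ZZ/p^n)\to H^1(\mathcal O,\ZZ/p)$ is surjective, since $H^2(\mathcal O,\ZZ/p^{n-1})=0$. Its target $\mathcal O/\{x^p-x\}$ is infinite. So $\Xi$ has infinite image modulo $p$, and $C(X)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The map in (c) is the composite
$$H^{2d-2}(X_{\kb},\ZZ_p(d-1))\lra\Hom(\Lb,\ZZ_p)\lra\Hom(\Lambda,\ZZ_p).$$
The second arrow is injective, with cokernel of order $[\Lb:\Lambda]$. So (b) and (c) are equivalent. Condition (b) is inherited by $X_l$ for every finite $l/k$, so it implies (a) by Proposition \ref{finite}. If (b) fails, then (a) fails by Theorem \ref{main} or by Proposition \ref{infinite}.
\end{proof}

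\begin{example}\label{GS}
We twist the construction of Godeaux and Serre \cite{Ser1}. Let $k$ be a global function field and $a\in k\setminus k^p$. Let $g$ be multiplication by $x$ on the vector space $(k[x]/(x^p-a))^4$. Since $g^p=a$, this defines an action of $\ZZ/p$ on $\bP^{4p-1}_k$. Over $\kb$, the fixed points form a linear space of codimension $4(p-1)\geq4$.

A general three-dimensional linear section $X$ of the quotient variety, defined over $k$, therefore avoids the image of the fixed points and is smooth. So $X=Y/(\ZZ/p)$, where $Y$ is a smooth complete intersection threefold with a free action.

Let $F\supseteq k$ be a field. By the Grothendieck--Lefschetz theorem, $\Pic(Y_F)=\ZZ\cdot\mathcal O(1)$. The bundle $\mathcal O(n)$ descends to $X_F$ exactly when some scalar multiple of the action of $g$ on it has $p$-th power equal to $1$. This means that $a^n\in F^{\times p}$. Thus pullback to $Y$ identifies $\Lb$ with $\ZZ$ and $\Lambda$ with $p\ZZ$, and Proposition \ref{infinite} applies.
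\end{example}

\end{document}
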